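\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Chain}{\mathsf{Chain}}
\newcommand{\slide}{\mathsf{slide}}
\newcommand{\CircOcc}{\mathsf{CircOcc}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\IPM}{\mathsf{IPM}}
\newcommand{\pillar}{\texttt{PILLAR}}

\title{Approximate Circular Pattern Matching under Edit Distance:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Edit Circular Pattern Matching ($k$-Edit CPM) problem asks for the positions of a length-$n$ text at which some rotation of a length-$m$ pattern occurs with at most $k$ edits. Charalampopoulos et al.\ [STACS 2024] proved that all these positions can be reported in $\Oh(n+(n/m)k^6)$ time, and that one of them can be found in $\Oh(n+(n/m)k^5\log^3k)$ time. We give a short, elementary proof of their theorem. It also improves both bounds: a single deterministic algorithm solves the two versions in $\Oh(n+(n/m)k^5)$ time.

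The proof uses neither locked fragments nor the structure theory of approximate occurrences. Its main step is an induction on the Landau--Vishkin recurrence. When one almost periodic string is shifted along another by whole periods, every entry of the Landau--Vishkin table is a linear function of the shift, as long as the irregularities of the two strings stay apart.
\end{abstract}

\section{Introduction}

Pattern matching is the task of locating the copies of a pattern $P$ of length $m$ in a text $T$ of length~$n$. Some patterns, such as circular genomes or contours of shapes, have no distinguished first letter, so all their rotations have to be searched for. Such data is also noisy, which calls for approximate matches.

A \emph{rotation} of $P$ is a string $YX$ with $P=XY$. The \emph{edit distance} $\ed(X,Y)$ is the least number of insertions, deletions and substitutions of letters that turn $X$ into $Y$. Positions start at $0$, and $T[i\dd j)$ is the \emph{fragment} $T[i]\cdots T[j-1]$. Let $\CircOcc_k(P,T)$ be the set of positions $p$ such that some non-empty fragment $T[p\dd p')$ is within edit distance $k$ of a rotation of $P$.

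\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{$k$-Edit CPM}

\textbf{Input:} Strings $T$ and $P$ of lengths $n$ and $m$, and an integer $k\ge1$.

\textbf{Output:} The set $\CircOcc_k(P,T)$ in a compact form (\textbf{reporting version}), or one of its elements if it is non-empty (\textbf{decision version}).
\end{minipage}}
\end{center}

\paragraph{Related work.}
Non-circular pattern matching with $k$ edits was solved in $\Oh(nk)$ time by Landau and Vishkin~\cite{LV89} and in $\Oh(n+(n/m)k^4)$ time by Cole and Hariharan~\cite{CH02}, who introduced locked fragments. Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW20} showed that a pattern has few approximate occurrences unless it is close to a periodic string. Building on this, Kociumaka~\cite{K26} recently reached $\Oh(n+(n/m)k^3\log^2k)$ time.

Worst-case bounds for circular matching were given in~\cite{JCSS21,ESA22} for mismatches and in~\cite{ESA22} for edits. An online, small-space variant is studied in~\cite{ESA26}. The work closest to ours is that of Charalampopoulos, Pissis, Radoszewski, Rytter, Wale\'n and Zuba~\cite{STACS24}, who obtained the first bounds of the form $\Oh(n+(n/m)k^{\Oh(1)})$ for $k$-Edit CPM. The full version of~\cite{ESA22} later saved a factor of $\log k$ in their decision algorithm by replacing one subroutine; see Table~\ref{tab}.

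\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Reporting & Decision & Reference\\ \hline
$\Oh(nk^2)$ & $\Oh(nk\log^2k)$ & \cite{ESA22}, full version\\
$\Oh(n+(n/m)k^6)$ & $\Oh(n+(n/m)k^5\log^3k)$ & \cite{STACS24}\\
 & $\Oh(n+(n/m)k^5\log^2k)$ & \cite{STACS24} with \cite{ESA22}, full version\\
$\Oh(n+(n/m)k^5)$ & $\Oh(n+(n/m)k^5)$ & this paper\\ \hline
\end{tabular}
\caption{Running times for $k$-Edit CPM.}\label{tab}
\end{table}

\paragraph{Our result.}
We use the same output format as~\cite{STACS24}. For an integer interval $J$ and integers $a,q\ge0$, an \emph{interval chain} is the set
\[\Chain(J,a,q)=\{\,j+iq : j\in J,\ 0\le i\le a\,\}.\]
As usual, the machine is a word RAM and the letters are polynomially bounded integers. The following statement implies both parts of~\cite[Theorem~1]{STACS24}.

\begin{theorem}\label{thm:main}
Both versions of $k$-Edit CPM can be solved deterministically in $\Oh(n+(n/m)k^5)$ time. In the reporting version, the output is a union of $\Oh((n/m)k^5)$ interval chains.
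\end{theorem}

\paragraph{The \pillar{} model.}
In this model~\cite{CKW20}, the following operations on fragments of given strings have unit cost:
\begin{itemize}
\item reading a letter, reading the length, and taking a subfragment;
\item $\LCP$ queries, which return the length of the longest common prefix, or suffix, of two fragments;
\item $\IPM$ queries, which return the exact occurrences of $X$ in $Y$, for $|Y|\le2|X|$, as an arithmetic progression.
\end{itemize}
Our given strings are $T$ and $W=PP$. Theorem~\ref{thm:main} is derived in Section~\ref{sec:settings} from the next result.

\begin{theorem}\label{thm:pillar}
The set $\CircOcc_k(P,T)$ can be computed, as a union of interval chains, in $\Oh(\lceil n/m\rceil k^5)$ time in the \pillar{} model.
\end{theorem}

\paragraph{Our approach.}
An \emph{anchor} prescribes one point of an alignment. The occurrences with a given anchor can be read off two Landau--Vishkin tables in $\Oh(k^2)$ time, so we can afford $\Oh(k^3)$ anchors for every $m/4$ consecutive starting positions. We take $k+1$ blocks of the text that all these occurrences cover, and distinguish three cases.
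\begin{enumerate}
\item No block has a short period. The exact matches of the blocks are then few, and they serve as anchors (Section~\ref{sec:reduction}).
\item A block has a short period $q$, and $P$ violates this period more than $3k$ times. Every occurrence then matches $k$ violations exactly. By counting, few anchors allow this (Section~\ref{sec:overlap}).
\item A block has a short period $q$, and $P$ violates it at most $3k$ times. Apart from $\Oh(k^3)$ exceptions, the anchors form progressions along which the violations in the two strings stay apart. Each table entry stops next to a violation in one of the strings and moves with it. It is therefore linear along the progression (Section~\ref{sec:nonoverlap}).
\end{enumerate}

Several ingredients are borrowed. The verification of an anchor is from~\cite{ESA22}; we reprove it because we need its formulas. Interval chains go back to~\cite{JCSS21}. From~\cite{STACS24} we take the periodic sample, the distinction between overlap and non-overlap offsets, and the plan of evaluating a progression only at its ends. Filtering by exactly matched blocks and by counting votes is standard; see~\cite{CH02,CKW20}.

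What is new is the induction of Section~\ref{sec:pinned}, which replaces the rearranging of alignments and the ensuing case analysis in~\cite{STACS24}. It only needs to know where a letter differs from the letter $q$ positions earlier, and this permits a direct reduction. As a result, we do not use the structure theorem and the matching algorithm of~\cite{CKW20}, repetitive regions, locked fragments, or the batched decision procedure of~\cite{ESA22}, on all of which~\cite{STACS24} relies. Beyond textbook facts, we cite only the Landau--Vishkin recurrence and an implementation of the \pillar{} operations.

\section{Reduction of $k$-Edit CPM to the Periodic Case}\label{sec:reduction}

Until Section~\ref{sec:settings}, running times refer to the \pillar{} model. A positive integer $q$ is a \emph{period} of $X$ if $X[i]=X[i+q]$ whenever both letters exist. A string $Q$ is \emph{primitive} if it is not a power of a shorter string. In this case, $Q$ occurs in $QQ$ only as a prefix and as a suffix.

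An \emph{alignment} of $T[p\dd p')$ with $W[x\dd x')$ is a path from $(p,x)$ to $(p',x')$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. A diagonal step over two equal letters is free, and any other step costs $1$. The \emph{offset} of a point $(i,j)$ is $j-i$. Each fragment of $T[p\dd p')$ is spanned by a shortest subpath, and the fragment of $W$ spanned by this subpath is its \emph{image}. The fragment is \emph{matched exactly} if the subpath is free. Disjoint fragments have disjoint images. The following facts are standard.

\begin{fact}\label{fact:ed}
\begin{enumerate}
\item[(a)] For letters $a$ and $b$, we have $\ed(Xa,Yb)\ge\ed(X,Y)$ and $\ed(aX,bY)\ge\ed(X,Y)$, with equality if $a=b$.
\item[(b)] In an alignment of cost $e$, any two offsets differ by at most $e$. Among any disjoint fragments, all but at most $e$ are matched exactly.
\end{enumerate}
\end{fact}

\paragraph{Ranges of starting positions.}
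If $n<m-k$, the output is empty. If $m<8k$, we run the textbook dynamic program for every starting position and every rotation, in total time $\Oh(nmk^2)=\Oh((n/m)k^4)$. Excluding these two degenerate cases, we put $h=\lfloor m/4\rfloor\ge2k$ and cover $[0\dd n)$ by $\Oh(n/m)$ ranges of $h$ positions.

Fix one range $I=[s\dd s+h)$. To \emph{solve} it means to compute $\CircOcc_k(P,T)\cap I$, and our goal is to do so in $\Oh(k^5)$ time. Every chain that we report is tacitly intersected with $I$. This takes constant time and leaves at most three chains: a chain is either one interval or a sequence of disjoint intervals, of which at most two are cut.

From now on, an \emph{occurrence} is a fragment $T[p\dd p')$ with $p\in I$, together with a rotation $W[x\dd x+m)$, where $0\le x<m$, and an alignment between them of cost at most $k$. Since $p'\ge s+m-k\ge s+3h$, every occurrence contains the \emph{core} $T[s+2h\dd s+3h)$. (If $s+3h>n$, there is nothing to report.) Moreover,
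\begin{equation}\label{eq:margin}
p\le t-k\qquad\text{for every $p\in I$ and every position $t$ of the core.}
\end{equation}

\begin{definition}
An \emph{anchor} is a pair $(t,d)$, where $t$ is a position of the core and $d$ is an integer. An occurrence is \emph{anchored} at $(t,d)$ if $x\le t+d\le x+m$ and
\[\ed\big(T[p\dd t),\,W[x\dd t+d)\big)+\ed\big(T[t\dd p'),\,W[t+d\dd x+m)\big)\le k.\]
\end{definition}

\paragraph{Verifying an anchor.}
We avoid boundary cases by padding with two new letters. For a fragment $U$ of $T$, let $\bar U$ be the string indexed by $\mathbb Z$ that agrees with $T$ at the positions of $U$ and equals $\#$ elsewhere. For a fragment $V$ of $W$, define $\bar V$ likewise, with the letter $\diamond$. Thus positions always refer to $T$ or to $W$.

Fix a fragment $U$ of $T$ and an anchor $(t,d)$. For $0\le e\le k$ and $|\delta|\le e$, let
\begin{align*}
R_{e,\delta}&=\max\{\,j:\ed\big(\bar U[t\dd j),\,\bar W[t+d\dd j+d+\delta)\big)\le e\,\},\\
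L_{e,\delta}&=\min\{\,i:\ed\big(\bar U[i\dd t),\,\bar W[i+d+\delta\dd t+d)\big)\le e\,\},
\end{align*}
where all fragments are required to have non-negative length. Write
\[\slide_y(i)=\min\{\,j\ge i:\bar U[j]\ne\bar W[j+y]\,\}.\]
The Landau--Vishkin recurrence~\cite{U85,LV89} states that
\begin{equation}\label{eq:LV}
R_{0,0}=\slide_d(t),\qquad
R_{e,\delta}=\slide_{d+\delta}\big(\max\{R_{e-1,\delta-1},\,R_{e-1,\delta}+1,\,R_{e-1,\delta+1}+1\}\big),
\end{equation}
with undefined entries omitted. The table $L$ obeys the mirror image of this recurrence. Finally, put
\begin{equation}\label{eq:J}
F_e=\max_{|\delta|\le e}\,(R_{e,\delta}+\delta),\qquad
J_{e,\delta}=[\,L_{e,\delta}\dd F_{k-e}-m-\delta\,].
\end{equation}

\begin{lemma}[cf.~\cite{ESA22}]\label{lem:anchor}
The intervals $J_{e,\delta}$ can be computed in $\Oh(k^2)$ time. Every occurrence contained in $U$ and anchored at $(t,d)$ starts in one of them, and $J_{e,\delta}\cap I\subseteq\CircOcc_k(P,T)$.
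\end{lemma}
\begin{proof}
A slide takes one $\LCP$ query, which gives the running time.

Consider an occurrence contained in $U$ and anchored at $(t,d)$. Let $e=\ed(T[p\dd t),W[x\dd t+d))$, $\delta=x-p-d$ and $\delta'=x+m-p'-d$. Comparing lengths gives $|\delta|\le e$ and $|\delta'|\le k-e$. Hence $L_{e,\delta}\le p$ and $F_{k-e}\ge p'+\delta'=p+m+\delta$, that is, $p\in J_{e,\delta}$.

Conversely, let $p\in J_{e,\delta}\cap I$ and $x=p+d+\delta$. By~\eqref{eq:margin}, $p\le t$ and $x\le t+d$. Since $p\ge L_{e,\delta}$, Fact~\ref{fact:ed}(a) gives $\ed(\bar U[p\dd t),\bar W[x\dd t+d))\le e$. With at most $k-e$ further edits, this alignment extends to position $F_{k-e}+d\ge x+m$ of $\bar W$. Truncating it, we align some $\bar U[p\dd j)$ with $\bar W[x\dd x+m)$ at cost at most $k$. Every padding letter takes part in an edit, so changing or removing it does not increase the cost. Change a $\diamond$ at position $i$ to $P[i\bmod m]$. Change a $\#$ at position $i$ to $T[i]$, or remove it if $i\ge n$. We obtain a rotation of $P$ within distance $k$ of a fragment of $T$ that starts at $p$. The fragment is non-empty because $m>k$.
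\end{proof}

To \emph{verify} an anchor is to report its intervals $J_{e,\delta}$ for $U=T$. This never reports a wrong position, so the range is solved once we verify an anchor of every occurrence.

\begin{lemma}\label{lem:sample}
Let $\ell=\lfloor h/(k+1)\rfloor=\Theta(m/k)$. In $\Oh(k^5)$ time, we can either solve the range or find a length-$\ell$ fragment of the core, together with its smallest period $q$, such that $(2k+2)q\le\ell$.
\end{lemma}
\begin{proof}
Take $k+1$ disjoint blocks of length $\ell$ in the core. If the smallest period $q$ of a block is at most $\ell/2$, the block starts with $QQ$ for a primitive $Q$ of length $q$. The second copy of its length-$\lceil\ell/2\rceil$ prefix then starts exactly $q$ positions after the first. Thus one $\IPM$ query and one $\LCP$ query per block find the required fragment if some block qualifies.

Otherwise, any two copies of a block in $W$ start more than $\ell/(2k+2)$ positions apart. Each block then has $\Oh(k^2)$ copies, which we list with $\Oh(k)$ $\IPM$ queries. For a block starting at $t$ and a copy starting at $a$, we verify the anchor $(t,a-t)$. These $\Oh(k^3)$ anchors suffice, since every occurrence matches some block exactly.
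\end{proof}

It remains to handle the second outcome. We call the fragment $T[c\dd c+\ell)$ that was found the \emph{sample}. It has period $q$ and starts with $Q^{2k+2}$, where $Q=T[c\dd c+q)$ is primitive.

\section{Defects}\label{sec:defects}

\begin{definition}
A \emph{defect} is a fragment of length $q+1$ whose first and last letters differ. By $\df(X)$ we denote the largest number of pairwise disjoint defects in $X$.
\end{definition}

Clearly, $\df(XY)-\df(X)-\df(Y)\in\{0,1\}$, so rotating a string changes $\df$ by at most one. Fact~\ref{fact:ed}(b) gives $|\df(X)-\df(Y)|\le\ed(X,Y)$. Consequently,
\begin{equation}\label{eq:def}
|\df(X)-\df(P)|\le k+1\qquad\text{for every occurrence }X.
\end{equation}
For a position $z$ of $S\in\{T,W\}$, let $\Ext_r(S,z)$ be the longest fragment $S[i\dd j)$ with $i\le z\le j$, $\df(S[i\dd z))\le r$ and $\df(S[z\dd j))\le r$. Then $\df(\Ext_r(S,z))\le2r+1$, and $\Ext_r(S,z)$ contains every fragment $X$ that covers $z$ and has $\df(X)\le r$.

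\begin{lemma}\label{lem:marks}
Let $X$ be a non-empty fragment of $T$ or $W$, and let $r\ge1$. In $\Oh(r)$ time, we can test whether $\df(X)\le r$ and, if so, compute a set $M(X)$ of $\Oh(r)$ positions, called \emph{marks}, such that every defect of $\bar X$ contains a mark. The fragment $\Ext_r(S,z)$ can also be computed in $\Oh(r)$ time.
\end{lemma}
\begin{proof}
Scan $X$, each time choosing the leftmost defect that starts after the previously chosen one ends. One $\LCP$ query between two suffixes that start $q$ apart finds it. Every defect of $X$ starts inside a chosen defect, and so contains the last position of that defect. Hence exactly $\df(X)$ defects are chosen, and we may stop after $r+1$ of them. The marks are the last positions of the chosen defects and the two end positions of $X$. The latter two take care of the defects of $\bar X$ that involve padding. For $\Ext_r(S,z)$, scan from $z$ in both directions, and stop one letter short of completing the $(r+1)$-th defect, or at the end of $S$.
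\end{proof}

For the rest of the paper, we fix
\[U=\Ext_{5k}(T,c),\]
and we add $c$ to $M(U)$. The sample has no defects, so it lies in $U$. The next lemma moves almost all anchors to position~$c$. For a fragment $V$ of $W$, let
\[A(V)=\{\,d:\bar V[c+d\dd c+d+2q)=QQ\,\}.\]
Since $Q$ is primitive, the elements of $A(V)$ are at least $q$ apart.

\begin{lemma}\label{lem:sync}
Let $\df(V)=\Oh(k)$. In $\Oh(k^2)$ time, we can compute $A(V)$, as $\Oh(k)$ disjoint arithmetic progressions with difference $q$, and $\Oh(k^2)$ \emph{exceptional} anchors with the following property. Every occurrence in which the image of the sample lies in $V$ is anchored at an exceptional anchor, or at $(c,d)$ for some $d\in A(V)$ that is the offset of a point of its alignment.
\end{lemma}
\begin{proof}
Call $a$ a \emph{head} if a copy of $QQ$ in $\bar V$ starts at $a$ but none starts at $a-q$. Then $\bar V[a-q\dd a)\ne\bar V[a\dd a+q)$, so $\bar V[a-q\dd a+q)$ contains a defect and hence a mark. Thus there are $\Oh(k)$ heads, and $\Oh(1)$ $\IPM$ and $\LCP$ queries per mark find them. One more $\LCP$ query per head tells how far period $q$ extends from it, which yields the progressions. The exceptional anchors are the pairs $(c+iq,\,a-c-iq)$, where $a$ is a head and $1\le i\le2k$.

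An occurrence matches exactly one of the $k+1$ disjoint copies of $QQ$ at the start of the sample, or more. So it is anchored at some $(c+iq,d)$, where $0\le i\le 2k$, the offset $d$ belongs to a point of its alignment, and a copy of $QQ$ in $\bar V$ starts at $a=c+iq+d$. If $i=0$ or $a$ is a head, we are done. Otherwise, both $T[p\dd c+iq)$ and $W[x\dd a)$ end with $Q$; the latter is long enough, as $a-x\ge c+iq-p-k\ge q$ by~\eqref{eq:margin}. By Fact~\ref{fact:ed}(a), moving these copies of $Q$ to the other side of the anchor changes neither of the two distances. Hence we can decrease $i$ by one, keep $d$, and repeat.
\end{proof}

\section{Overlap Case}\label{sec:overlap}

We now count how often an offset brings a mark of $U$ close to a mark of $V$.

\begin{definition}
Let $V$ be a fragment of $W$ with $\df(V)=\Oh(k)$. The \emph{weight} of $d\in A(V)$ is the number of pairs $(u,w)\in M(U)\times M(V)$ with $|w-u-d|\le8kq$. We call $d$ an \emph{overlap offset} if its weight is positive, and a \emph{non-overlap offset} otherwise.
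\end{definition}

\begin{lemma}\label{lem:weight}
The total weight of $A(V)$ is $\Oh(k^3)$. A sorted list of the overlap offsets, with their weights, can be computed in $\Oh(k^4)$ time.
\end{lemma}
\begin{proof}
The elements of $A(V)$ are at least $q$ apart, so each of the $\Oh(k^2)$ pairs contributes to at most $16k+1$ of them. For each pair, we list these offsets in $\Oh(k)$ time from the progressions of Lemma~\ref{lem:sync}. Then we sort the $\Oh(k^3)$ listed numbers and count repetitions.
\end{proof}

If the pattern has many defects, only offsets of large weight matter.

\begin{lemma}\label{lem:many}
If $\df(P)>3k$, the range can be solved in $\Oh(k^5)$ time.
\end{lemma}
\begin{proof}
As $\ell-k\ge\ell/2$, there are $\Oh(k)$ positions $z$ of $W$ divisible by $\ell-k$. For each of them, let $V=\Ext_{12k}(W,z)$. We verify the exceptional anchors of $V$ and the anchors $(c,d)$ for all $d\in A(V)$ of weight at least $k$. By Lemmas~\ref{lem:sync} and~\ref{lem:weight}, this amounts to $\Oh(k^2)$ anchors and $\Oh(k^4)$ time for each $z$.

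To prove correctness, take an occurrence $X$, and let $X'$ be its intersection with $U$. Then $X'$ contains the sample, and we claim that $\df(X')\ge2k$. If $X'=X$, this follows from~\eqref{eq:def}. Otherwise, $X$ passes an end of $U$. By the maximality of $U$, the part of $U$ between $c$ and that end has $5k$ disjoint defects, and it lies in $X'$.

The image $Y$ of $X'$ satisfies $|Y|\ge\ell-k$ and $\df(Y)\le\df(U)+k\le12k$. So $Y$ covers one of the positions $z$ and lies in the corresponding fragment $V$. By Lemma~\ref{lem:sync}, the occurrence is anchored at an exceptional anchor of $V$, in which case we are done, or at $(c,d)$ for an offset $d\in A(V)$ of its alignment.

By Fact~\ref{fact:ed}(b), at least $k$ disjoint defects of $X'$ are matched exactly, each at an offset within $k$ of~$d$. Such a defect contains a mark $u\in M(U)$. Its image is a defect of $V$, so it contains a mark $w\in M(V)$, and $|w-u-d|\le k+q$. Disjoint defects give distinct pairs. Therefore $d$ has weight at least $k$, and $(c,d)$ is verified.
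\end{proof}

\section{Non-Overlap Case}\label{sec:nonoverlap}

Non-overlap offsets are needed only when $\df(P)\le3k$, which we now assume. Then $\df(W)\le6k+1$, so we can take $V=W$. By~\eqref{eq:def}, every occurrence $X$ has $\df(X)\le4k+1\le5k$. Since $X$ covers $c$, it lies in $U$.

Fix a progression $D=\{d_1,d_1+q,\dots,d_2\}$ of non-overlap offsets. We regard the tables and intervals of Lemma~\ref{lem:anchor}, for $U$ and the anchor $(c,d)$, as functions of $d\in D$. The \emph{endpoints} of $J_{e,\delta}(d)$ are the two numbers in~\eqref{eq:J}, even when the interval is empty. The following lemma is proved in Section~\ref{sec:pinned}, and Section~\ref{sec:report} turns it into an algorithm.

\begin{lemma}\label{lem:linear}
On $D$, each endpoint of each interval $J_{e,\delta}(d)$ is either a constant or a constant minus~$d$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:linear}}\label{sec:pinned}

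\begin{definition}
A function $f\colon D\to\mathbb Z$ is \emph{$r$-pinned} if, for a constant $\varepsilon$ with $|\varepsilon|\le r$, either
\begin{itemize}
\item $f(d)=u+\varepsilon$ for a fixed mark $u\in M(U)$ (\emph{text type}), or
\item $f(d)=w-d+\varepsilon$ for a fixed mark $w\in M(W)$ (\emph{pattern type}).
\end{itemize}
\end{definition}

\begin{observation}\label{obs:order}
Two $4kq$-pinned functions compare in the same way ($<$, $=$ or $>$) at every $d\in D$. If their types differ, they are never equal.
\end{observation}
\begin{proof}
Functions of the same type differ by a constant. Otherwise, their difference is within $8kq$ of $w-u-d$ for two fixed marks $u$ and $w$. Since $|w-u-d|>8kq$ on $D$, the difference has the sign of $w-u-d$. This sign cannot change when $d$ grows by $q$.
\end{proof}

In particular, the maximum or minimum of such functions is one of them. The only other non-trivial operation in~\eqref{eq:LV} is a slide.

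\begin{lemma}\label{lem:slide}
Let $f$ be $r$-pinned, where $r+q\le4kq$, and let $|\delta|\le k$. Then $g(d)=\slide_{d+\delta}(f(d))$ is $\max\{r+q-1,\,q+k\}$-pinned.
\end{lemma}
\begin{proof}
The slide begins by comparing the length-$q$ windows that start at position $f(d)$ of $\bar U$ and at position $f(d)+d+\delta$ of $\bar W$. We claim that their contents do not depend on $d$. Passing from $d$ to $d+q$ leaves the window next to the mark of $f$ in place and moves the other window by $q$. If the content of the latter changed, its old and new locations together would contain a defect, and hence a mark. With the mark of $f$, this would give a pair $(u,w)$ with $|w-u-d|\le r+k+2q\le8kq$, which is impossible for a non-overlap offset.

If the two windows differ, then $g-f$ is thus a constant in $[0\dd q)$, and we are done.

Suppose that they are equal. Let $\mathcal G$ be the finite family of the functions
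\[d\mapsto j\quad\text{($j$ ends a defect of $\bar U$)},\qquad
d\mapsto j-d-\delta\quad\text{($j$ ends a defect of $\bar W$)}.\]
Every defect contains a mark, so these functions are $(q+k)$-pinned. Assume that the slide reaches a position $j\ge f(d)+q$. It has already found that $\bar U[j-q]=\bar W[j-q+d+\delta]$. So the comparison at $j$ succeeds if no defect ends at $j$ in $\bar U$ or at $j+d+\delta$ in $\bar W$, and it fails if a defect ends at exactly one of these positions. By Observation~\ref{obs:order}, defects cannot end at both. Hence
\[g(d)=\min\{\,\gamma(d):\gamma\in\mathcal G,\ \gamma(d)\ge f(d)+q\,\}.\]
The function $f+q$ and the members of $\mathcal G$ are all $4kq$-pinned. By Observation~\ref{obs:order}, the same $\gamma$ attains the minimum at every $d\in D$, so $g=\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $r_e=k+(e+1)q$, and note that $r_k+k\le4kq$. We show by induction on $e$ that $R_{e,\delta}$ is $r_e$-pinned. The constant $c$ is $0$-pinned, so Lemma~\ref{lem:slide} settles the case $e=0$. For $e\ge1$, the maximum in~\eqref{eq:LV} is $(r_{e-1}+1)$-pinned by Observation~\ref{obs:order}. As $r_{e-1}+1+q=r_e+1\le4kq$, Lemma~\ref{lem:slide} shows that $R_{e,\delta}$ is $r_e$-pinned.

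The same argument, read from right to left, applies to $L_{e,\delta}$. There, a slide of length at least $q$ stops at the second position of a defect, which is again within $q$ of a mark.

Finally, the functions $R_{e,\delta}+\delta$ are $4kq$-pinned, so their maximum $F_e$ is one of them. Both endpoints in~\eqref{eq:J} therefore have the claimed form.
\end{proof}

\subsection{Reporting the Occurrences}\label{sec:report}

\begin{lemma}\label{lem:chain}
The union of the intervals $J_{e,\delta}(d)$ over all $e$, $\delta$ and $d\in D$ can be computed in $\Oh(k^2)$ time, as $\Oh(k^2)$ interval chains.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:anchor} to $(c,d_1)$ and $(c,d_2)$, and consider each $J=J_{e,\delta}$. If both endpoints of $J$ change between $d_1$ and $d_2$, then by Lemma~\ref{lem:linear} the intervals $J(d)$ are translates of one another. Their union is $\Chain(J(d_2),(d_2-d_1)/q,q)$. Otherwise, one endpoint is constant and the other is monotone. The intervals are then nested, and their union is $J(d_1)\cup J(d_2)$.
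\end{proof}

The complete procedure for one range is as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1: solving the range $I$}
\begin{enumerate}
\item Run Lemma~\ref{lem:sample}. Stop if it solves the range; otherwise, compute $U$ and $M(U)$.
\item If $\df(P)>3k$, run Lemma~\ref{lem:many} and stop.
\item For $V=W$, verify the exceptional anchors, and verify $(c,d)$ for every overlap offset $d$.
\item Remove the overlap offsets from the progressions that form $A(W)$. For each resulting progression $D$, report the chains of Lemma~\ref{lem:chain}.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:pillar}]
It suffices to show that Algorithm~1 solves a range in $\Oh(k^5)$ time. Steps 1 and~2 are covered by Lemmas~\ref{lem:sample}, \ref{lem:marks} and~\ref{lem:many}. If Step~3 is reached, every occurrence lies in $U$. By Lemma~\ref{lem:sync}, it is anchored at an exceptional anchor or at $(c,d)$ with $d\in A(W)$. Steps 3 and~4 report the intervals of all these anchors, so by Lemma~\ref{lem:anchor} the output is exactly $\CircOcc_k(P,T)\cap I$.

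By Lemma~\ref{lem:weight}, there are $\Oh(k^3)$ overlap offsets, and they are found in $\Oh(k^4)$ time. Removing them from $\Oh(k)$ progressions leaves $\Oh(k^3)$ progressions. Each anchor in Step~3 and each progression in Step~4 takes $\Oh(k^2)$ time.
\end{proof}

\section{$k$-Edit CPM in the Standard and Other Settings}\label{sec:settings}

For explicitly given strings, we use the following implementation of the model.

\begin{fact}[{\cite{KRRW24}; see also \cite[Theorem~7.2]{CKW20}}]\label{fact:pillar}
Strings of total length $N$ over a polynomially bounded integer alphabet can be preprocessed deterministically in $\Oh(N)$ time so that every \pillar{} operation takes $\Oh(1)$ time.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two degenerate cases of Section~\ref{sec:reduction} need no preprocessing and meet the stated bounds. In all other cases $m=\Oh(n)$, so Fact~\ref{fact:pillar} and Theorem~\ref{thm:pillar} give $\Oh(n+(n/m)k^5)$ time. Each of the $\Oh(n/m)$ ranges contributes $\Oh(k^5)$ chains. For the decision version, we return an element of any non-empty chain.
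\end{proof}

As in~\cite{STACS24}, other implementations of the model can be substituted. If the operations on $T$ and $PP$ take time $\tau$ each, both versions are solved in $\Oh(\tau\lceil n/m\rceil k^5)$ time. Implementations for dynamic and for grammar-compressed strings, where $PP$ is formed by one concatenation, are given in~\cite{CKW20}.

\end{document}
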